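\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SubAdd}{\mathsf{SubAdd}}
\newcommand{\SingleM}{\mathsf{SingleM}}
\newcommand{\Menu}{\mathsf{Menu}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\I}{\mathrm{I}}

\title{Communication Separations for Truthful Auctions:\\ A Short Proof for Three Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an auction of $m$ items to three bidders, each of whom is subadditive or single-minded. Ron, Thomas, Weinberg and Zhang \cite{RTWZ24} proved that a deterministic truthful mechanism needs $\exp(\Omega(\sqrt m/\log m))$ bits of communication to guarantee a $\frac{\sqrt3-1}{2}+\frac{12}{\log m}$ fraction of the optimal welfare. Without truthfulness, $\poly(m)$ bits suffice for a fraction of $\frac12$.

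We give a short, self-contained proof of their lower bound. It applies the rectangle property twice, both times to the protocol of the auction itself. It needs neither the menu reconstruction theorem of \cite{Dob16} nor a two-layered set system, and its hard valuations are given by a single formula. As a by-product, the bound improves to $\exp(\Omega(m^{5/6}/\log m))$.
\end{abstract}

\section{Introduction}

\paragraph{Background: Combinatorial Auctions.}
A combinatorial auction divides $m$ items among bidders who hold private values for bundles, with the aim of making the total value large. Since a valuation may take exponentially many bits to write down, the auction has to economize on communication \cite{NS06}. Since the bidders are selfish, it also has to be truthful. A basic question is whether meeting both requirements costs more welfare than meeting the first alone.

Assadi, Khandeparkar, Saxena and Weinberg \cite{AKSW20} showed that it does for two XOS bidders. Ron, Thomas, Weinberg and Zhang \cite{RTWZ24} obtained the first such separation for three bidders, over the class $\SubAdd\cup\SingleM$ of valuations that are subadditive or single-minded. There, polynomial communication yields a $\frac12$-approximation, but a deterministic truthful mechanism with polynomial communication cannot improve by a constant on
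\[
\rho=\frac{\sqrt3-1}{2}\approx 0.366 .
\]

Their proof has three substantial components. The first is Dobzinski's menu reconstruction theorem \cite{Dob16}. Together with his bounds on taxation and price complexity, it turns the auction into a protocol by which two bidders compute the menu of the third. The second is the modified set-cover valuation of \cite{EFNTW19}, applied to a new two-layered set system. The third is a count of ``bad $4$-tuples'' of valuations, which follows a menu protocol and a welfare protocol at the same time.

\paragraph{Our Contributions.}
We prove the lower bound of \cite[Theorem 4.1]{RTWZ24} from first principles, with none of these components. The hard instance uses one list of random bipartitions of the items. The argument considers one protocol and compares inputs two at a time. It also gives a somewhat larger bound (Corollary~\ref{cor:main}).

\paragraph{Brief Overview of Approach.}
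Call the bidders Alice, Bob and Charlie, and fix exponentially many ways of cutting the items into two halves. A bit string $b$ selects one ``liked'' half from each cut. The valuation $v_b$ has total value $\ell$, and nearly all of it lies on each liked half. Two bidders who both hold $v_b$ can get only $\ell$ between them, while two bidders with different strings can get about $2\ell$.

Give both Bob and Charlie the valuation $v_b$, and let Alice bid about $2\rho\ell$ for one half. For almost every $b$, an auction that beats $\rho$ with little communication must act as follows.
\begin{itemize}
\item If the half is liked, Alice loses. Otherwise the auction also lets her win in some instance where Bob and Charlie hold different strings and both like that half. It then gets about $2\rho\ell$ out of $2\ell$.
\item If the half is disliked, Alice wins. Otherwise the auction also turns her down in some instance where Bob and Charlie hold different strings and both like the other half. It then gets at most $\ell$ out of about $2\rho\ell+2\ell$.
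\end{itemize}
Both ratios equal $\rho$. Hence, for almost every $b$, the prices that Alice faces spell out $b$. A fooling-set argument shows that a truthful auction with little communication cannot present so many different menus.

The two ratios and the use of identical valuations for Bob and Charlie come from \cite{RTWZ24}. Three observations shorten the proof.
\begin{enumerate}
\item With Alice's bid held fixed, the auction's own transcript carries us from equal strings to different strings. So we only ever examine the menus presented by $(v_b,v_b)$, and nobody has to compute a menu.
\item Nearly all the value of $v_b$ also lies on the \emph{intersection} of two liked halves. So after Alice names a half, the remaining cuts still pose a hard problem inside the other half. This is the job that the second layer does in \cite{RTWZ24}.
\item If $\sigma$ is monotone and subadditive, then so is $\sigma(X)/(\sigma(X)+\sigma(\overline X))$. This formula replaces the piecewise valuations of \cite{EFNTW19}.
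\end{enumerate}

\subsection{Roadmap and Conclusions}
Section~\ref{sec:prelims} fixes the model, and Section~\ref{sec:main} states and proves the lower bound. Two routine proofs, one paragraph each, are in Appendix~\ref{app:missing}. The constant $\rho$ is unchanged by our argument. In particular, we do not close the gap between $\rho$ and the $\frac13$ achieved by a second-price auction for the grand bundle, and we do not remove the single-minded valuations.

\subsection{Related Work}

\paragraph{Lower Bounds for Truthful Auctions.}
To our knowledge, the proof in \cite{RTWZ24} is the only earlier proof of the theorem. Both it and \cite{AKSW20} build on the taxation framework of \cite{Dob16}. We use no theorem from that framework, but we borrow one of its ideas: Proposition~\ref{prop:regular} adapts the fooling set of \cite[Theorem 2.1]{Dob16}, in which a bidder's valuation imitates her menu. In later work, Qiu, Weinberg and Zhang \cite{QWZ25} show that with many bidders in $\SubAdd\cup\SingleM$, even non-truthful protocols cannot improve on $\frac13$ by a constant. Qiu \cite{Qiu26} proves polynomial inapproximability under the stronger requirement of dominant strategies.

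\paragraph{Hard Subadditive Valuations.}
Valuations based on set cover appear in \cite{Fei09,BR11}. Ezra, Feldman, Neyman, Talgam-Cohen and Weinberg \cite{EFNTW19} modified them so that $v(X)+v(\overline X)$ is constant, and combined them with independent set families \cite{KS73} to encode the equality problem. Section~\ref{sec:vals} follows their plan, and only the formula for the valuation is different. That formula is patterned on the textbook expression for a Urysohn function on a metric space. We also use the familiar fact that a valuation is subadditive if its values on nonempty sets lie within a factor of two of each other.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Combinatorial auctions.}
The items are $[m]$, we write $\overline X=[m]\setminus X$, and $\log$ is to base $2$. A \emph{valuation} is a monotone function $v:2^{[m]}\to\mathbb R_{\ge0}$ with $v(\emptyset)=0$. An \emph{auction rule} maps each profile $(v_A,v_B,v_C)$ to an \emph{outcome}, which consists of disjoint bundles $S_A,S_B,S_C$ and a real payment for each bidder. A bidder's \emph{utility} is her value for her bundle minus her payment. The rule is \emph{truthful} if, whatever the other two valuations are, no bidder can raise her utility by reporting a different valuation from her class. It is an \emph{$\alpha$-approximation} if, on every profile, the \emph{welfare} $v_A(S_A)+v_B(S_B)+v_C(S_C)$ is at least $\alpha$ times the largest welfare of any allocation.

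\paragraph{Communication complexity and protocols.}
As in \cite{RTWZ24}, protocols are deterministic, each bidder knows only her own valuation, all messages are public, and the transcript determines the outcome. A protocol that uses at most $c$ bits has at most $2^c$ transcripts. Each message depends only on the sender's input and the earlier messages. Induction on the messages therefore gives the \emph{rectangle property} \cite{KN97}: if two profiles have the same transcript, then any profile that takes each bidder's valuation from one of the two has that transcript as well, and hence the same outcome.

\paragraph{Valuation classes.}
The class $\SubAdd$ consists of the valuations with $v(X\cup Y)\le v(X)+v(Y)$ for all $X,Y$. The class $\SingleM$ consists of the valuations $X\mapsto w\cdot\I[X\supseteq H]$, where $\I$ is the indicator function. We say that a bidder with this valuation \emph{bids $w$ for $H$}. She \emph{wins} if her bundle contains $H$, and \emph{loses} otherwise.

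\subsection{Menus}
Fix $v_B$ and $v_C$. Alice's \emph{menu} is the set of pairs $(S,p)$ such that some report gives her the bundle $S$ and the payment $p$. In these terms, truthfulness says that when her valuation is $v_A$, she receives a pair that maximizes $v_A(S)-p$ over her menu.

\section{Main Result: A Separation for Three Bidders}\label{sec:main}

We prove the lower bound in the following explicit form.

\begin{theorem}\label{thm:main}
Let $\ell\ge4$ be an integer, and suppose that $k=\big\lfloor\frac12\exp\big(\frac{m}{\ell2^\ell}\big)\big\rfloor$ is at least $1$. If a truthful auction rule for three bidders in $\SubAdd\cup\SingleM$ is a $(\rho+\frac2\ell)$-approximation, then every deterministic protocol for it uses at least $k-\log(4k+1)$ bits.
\end{theorem}

The first part of the next corollary contains \cite[Theorem 4.1]{RTWZ24}, which has $\sqrt m$ in place of $m^{5/6}$.

\begin{corollary}\label{cor:main}
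For three bidders in $\SubAdd\cup\SingleM$, a deterministic truthful $(\rho+\frac{12}{\log m})$-approximation needs $\exp(\Omega(m^{5/6}/\log m))$ bits. For each constant $\varepsilon>0$, a deterministic truthful $(\rho+\varepsilon)$-approximation needs $\exp(\Omega(m))$ bits.
\end{corollary}

\begin{proof}
For the first part, take $\ell=\lceil\frac16\log m\rceil$, which is at least $4$ for large $m$. Then $\frac2\ell\le\frac{12}{\log m}$ and $2^\ell\le2m^{1/6}$. For the second part, take $\ell=\max\{4,\lceil2/\varepsilon\rceil\}$.
\end{proof}

The other side of the separation is the following observation of \cite{RTWZ24}. It plays no part in the lower bound, and we recall its derivation from \cite{Fei09} in Appendix~\ref{app:missing}.

\begin{proposition}\label{prop:upper}
For three bidders in $\SubAdd\cup\SingleM$, a deterministic non-truthful protocol achieves a $\frac12$-approximation with $\poly(m)$ bits.
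\end{proposition}

\subsection{Proof Outline}
Fix an auction rule as in Theorem~\ref{thm:main} and a protocol for it that uses at most $c$ bits. We define a valuation $v_b$ for each $b\in\{0,1\}^k$, and call $b$ regular if the auction treats Alice's bids as in the overview. The approximation guarantee will imply that at most $4k\cdot2^c$ strings are irregular. Truthfulness will imply that at most $2^c$ strings are regular.

\subsection{Description of the class of valuations}\label{sec:vals}

We start from a standard independent family \cite{KS73,EFNTW19}. Appendix~\ref{app:missing} gives the union bound that proves its existence.

\begin{lemma}\label{lem:halves}
There are partitions $[m]=H_i^0\sqcup H_i^1$, for $i\in[k]$, such that no collection of at most $\ell$ sets $H_i^z$ with distinct indices $i$ covers $[m]$.
\end{lemma}

We call the sets $H_i^z$ \emph{halves}. No half is all of $[m]$, so no half is empty. A string $b\in\{0,1\}^k$ \emph{likes} the halves $H_i^{b_i}$ and \emph{dislikes} the halves $H_i^{1-b_i}$. Let $\sigma_b(X)$ be the least number of disliked halves needed to cover $X$, or $\ell$ if there is no cover by fewer than $\ell$ of them. Then $\sigma_b$ is monotone and subadditive, $\sigma_b(\emptyset)=0$, and $\sigma_b([m])=\ell$ by Lemma~\ref{lem:halves}. Define
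\[
v_b(X)=\ell\cdot\frac{\sigma_b(X)}{\sigma_b(X)+\sigma_b(\overline X)} .
\]
The denominator is at least $\sigma_b([m])=\ell$, so $v_b$ is well defined and $v_b\le\sigma_b$.

\begin{lemma}\label{lem:vals}
For every $b\in\{0,1\}^k$:
\begin{enumerate}
\item $v_b(X)+v_b(\overline X)=\ell$ for all $X$.
\item A disliked half has value at most $1$, a liked half has value at least $\ell-1$, and the intersection of two liked halves has value at least $\ell-2$.
\item $v_b\in\SubAdd$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is immediate. Part 2 follows from part 1 and $v_b\le\sigma_b$, since the complement of an intersection of $r$ liked halves is a union of $r$ disliked halves.

For part 3, note that $v_b(\emptyset)=0$. Enlarging $X$ cannot decrease $\sigma_b(X)$ or increase $\sigma_b(\overline X)$, so $v_b$ is monotone. Given $X$ and $Y$, put $Z=\overline{X\cup Y}$ and $s=\sigma_b(X)+\sigma_b(Y)+\sigma_b(Z)$. The complement of each $W\in\{X,Y,Z\}$ lies in the union of the other two sets. Hence $\sigma_b(W)+\sigma_b(\overline W)\le s$, and so $v_b(W)\ge\ell\sigma_b(W)/s$. Adding the three inequalities gives
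\[
v_b(X)+v_b(Y)\ge\ell-v_b(Z)=v_b(X\cup Y).\qedhere
\]
\end{proof}

\subsection{Good welfare implies ``few irregular strings''}

Put $\alpha=\rho+\frac2\ell$ and $t=\lfloor2\rho\ell\rfloor\ge2$. From $\rho(2+2\rho)=1$, $2\rho<1$ and $\ell\ge4$ we get
\begin{align}
\alpha(2\ell-2)&=2\rho\ell+4-2\rho-\tfrac4\ell>t+2,\label{eq:high}\\
\alpha(t+2\ell-5)&>\alpha\big((2+2\rho)\ell-6\big)=\ell+4-2\rho-\tfrac{12}\ell>\ell.\label{eq:low}
\end{align}

\begin{definition}
A string $b$ is \emph{regular} if, when Bob and Charlie both hold $v_b$, the following two conditions hold for every $i\in[k]$:
\begin{itemize}
\item[(L)] Alice loses if she bids $t$ for the liked half $H_i^{b_i}$.
\item[(W)] Alice wins if she bids $t-1$ for the disliked half $H_i^{1-b_i}$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:irregular}
At most $4k\cdot2^c$ strings are irregular.
\end{proposition}

\begin{proof}
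Fix an index $i$, a bit $z$, and one of the two conditions. There are $4k$ such choices. Consider the strings $b$ with $b_i=z$ that violate this condition at $i$. Alice's valuation $a$ in the condition is the same for all of them. It suffices to show that they have distinct transcripts on $(a,v_b,v_b)$.

Suppose that two of them, $b\ne b'$, have the same transcript, and let $(S_A,S_B,S_C)$ be the allocation it produces. By the rectangle property, this is also the allocation on the two \emph{mixed profiles} $(a,v_b,v_{b'})$ and $(a,v_{b'},v_b)$. Choose $j$ with $b_j\ne b'_j$. We use Lemma~\ref{lem:vals} in each case.

\emph{Case (L).} Alice bids $t$ for $H_i^z$ and wins. Then $S_B$ and $S_C$ lie in $H_i^{1-z}$, which both strings dislike. So the welfare on $(a,v_b,v_{b'})$ is at most $t+2$. Giving $H_j^{b_j}$ to Bob and $H_j^{b'_j}$ to Charlie would yield at least $2\ell-2$. By \eqref{eq:high}, this contradicts the approximation guarantee.

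\emph{Case (W).} Alice bids $t-1$ for $H_i^{1-z}$ and loses, so her value is $0$. The welfares on the two mixed profiles add up to
\[
\big(v_b(S_B)+v_b(S_C)\big)+\big(v_{b'}(S_B)+v_{b'}(S_C)\big)\le2\ell,
\]
so one of them is at most $\ell$. On that profile, we could instead give $H_i^{1-z}$ to Alice, $H_i^z\cap H_j^{b_j}$ to the holder of $v_b$, and $H_i^z\cap H_j^{b'_j}$ to the holder of $v_{b'}$. This would yield at least $(t-1)+2(\ell-2)=t+2\ell-5$. By \eqref{eq:low}, this contradicts the approximation guarantee.
\end{proof}

\subsection{Truthfulness implies ``few regular strings''}

\begin{proposition}\label{prop:regular}
At most $2^c$ strings are regular.
\end{proposition}

\begin{proof}
Let $\Menu_b$ be Alice's menu when Bob and Charlie both hold $v_b$, and let $\pi_b$ be her payment there when she reports the zero valuation. By truthfulness, $\pi_b$ is the smallest payment in $\Menu_b$. If $b$ is regular, then:
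\begin{enumerate}
\item[(a)] \emph{If $(S,p)\in\Menu_b$ and $S$ contains a liked half, then $p\ge\pi_b+t$.} Indeed, when Alice bids $t$ for that half she loses, so her utility is at most $-\pi_b$. Thus $t-p\le-\pi_b$.
\item[(b)] \emph{For each disliked half $H$, some $(S,p)\in\Menu_b$ has $S\supseteq H$ and $p\le\pi_b+t-1$.} Indeed, take the pair she receives when she bids $t-1$ for $H$. She wins, and reporting zero would give her utility at least $-\pi_b$. Thus $t-1-p\ge-\pi_b$.
\end{enumerate}
Now define a valuation for Alice by
\[
w_b(X)=t\cdot\I[X\ne\emptyset]+t\cdot\I[X\text{ contains a half that $b$ likes}].
\]
It is monotone, vanishes on $\emptyset$, and takes the value $t$ or $2t$ on every other set. Hence $w_b\in\SubAdd$. We claim that the regular strings have distinct transcripts on $(w_b,v_b,v_b)$.

Suppose that two regular strings $b\ne b'$ have the same transcript, and name them so that $\pi_{b'}\le\pi_b$. By the rectangle property, the profiles $(w_b,v_b,v_b)$ and $(w_b,v_{b'},v_{b'})$ have the same outcome, so Alice has the same utility $u$ in both.

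In the first profile, $u\le t-\pi_b$. This is because a bundle containing a half that $b$ likes is worth $2t$ and costs at least $\pi_b+t$ by (a), while any other bundle is worth at most $t$ and costs at least $\pi_b$. In the second profile, apply (b) to $b'$ and a half that $b$ likes and $b'$ dislikes. Truthfulness gives
\[
u\ge2t-(\pi_{b'}+t-1)>t-\pi_b,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:irregular} and~\ref{prop:regular}, $2^k\le(4k+1)\,2^c$.
\end{proof}

\begin{remark}
The proof uses truthfulness only for Alice, and it gives Bob and Charlie only subadditive valuations. It assumes neither individual rationality nor nonnegative payments. It extends to more bidders by giving the others the zero valuation. It also holds under the finite-precision convention of \cite{RTWZ24}: multiplying every valuation above by $(2\ell)!$ leaves the argument intact and makes every value an integer of $O(\ell\log\ell)$ bits.
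\end{remark}

\appendix

\section{Missing Proofs}\label{app:missing}

\begin{proof}[Proof of Lemma~\ref{lem:halves}]
Independently for each item and each $i$, put the item in $H_i^0$ or $H_i^1$ by a fair coin. Fix a nonempty collection of at most $\ell$ halves with distinct indices. Each item avoids all of them with probability at least $2^{-\ell}$, independently of the other items. So they cover $[m]$ with probability at most $(1-2^{-\ell})^m<\exp(-m/2^\ell)$. Every such collection can be listed as a sequence of $\ell$ halves with repetitions, so there are at most $(2k)^\ell\le\exp(m/2^\ell)$ collections. By the union bound, with positive probability none of them covers $[m]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We use the result of \cite{Fei09} in its communication form: for $n$ subadditive bidders, a deterministic protocol finds an allocation with at least half the optimal welfare using $\poly(m,n)$ bits. First, the single-minded bidders announce their sets and bids. There are at most eight groups of single-minded bidders whose sets are pairwise disjoint. For each group, give its members their sets, run Feige's protocol for the bidders who are not single-minded on the remaining items, and have everyone announce her value. Output the best allocation found. One of the groups consists of the single-minded winners of an optimal allocation. For that group we obtain all of their contribution to the optimum and at least half of the rest.
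\end{proof}

\end{document}
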